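\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs,cite}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Completeness of the squared eigenfunction symmetries]{The Completeness of the Squared Eigenfunction Symmetries for the BTL and CTL Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, all local symmetries of the BTL and CTL hierarchies, and of the Toda lattice hierarchy itself, are determined. A symmetry acting on the wave operators is called local if each of its components involves finitely many entries of these operators; its dependence on the times is arbitrary. We prove that every local symmetry is a series in the additional symmetries, so that two squared eigenfunction symmetries built from the wave functions generate the whole symmetry algebra. Commutation with the first two flows already suffices, and it follows that the three hierarchies are maximal. For the CTL hierarchy we also correct the second family of additional symmetries and obtain its full generating function.
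\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The two-dimensional version of the Toda lattice \cite{toda} is the first member of the Toda lattice (TL) hierarchy of Ueno and Takasaki \cite{UT}; see \cite{Tak18} for a survey. Its reductions to the Lie algebras $\mathrm{o}(\infty)$ and $\mathrm{sp}(\infty)$ are the BTL and CTL hierarchies, which also go back to \cite{UT}. They differ from the more recent B-Toda hierarchy of \cite{KZ}.

Two constructions supply these systems with symmetries. The additional symmetries of Orlov and Schulman \cite{OS} form the algebra $w_\infty\times w_\infty$ for the TL hierarchy \cite{ASM,Tak96}, and their BTL and CTL versions were introduced in \cite{CTH}. The squared eigenfunction symmetries \cite{Oevel,ANP} are made from solutions of the linear problem. When these solutions are wave functions, one obtains generating functions of additional symmetries. This is known for the KP \cite{ANP}, BKP \cite{BKP}, CKP \cite{CKP} and TL \cite{CH12} hierarchies, and recently for the modified Toda hierarchy \cite{GWZC}. Cheng and He \cite{CH13} proved it for the BTL and CTL hierarchies, with one exception: among the CTL flows $\pa_{y^*_{m,k}}$ they reached only those with $m=0$, and they left the others open.

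These works construct symmetries, but do not decide whether any are missing. The same holds for the KP symmetries with arbitrary functions of a time in \cite{OW}, and for the higher symmetries of two-dimensional lattices in \cite{Shabat}. Complete descriptions exist in other settings, such as point symmetries of Toda field theories \cite{LWM} and higher symmetries of finite Toda systems \cite{KL}. We know of no classification for the Ueno--Takasaki hierarchies.

In this paper we give one, for the BTL, CTL and TL hierarchies together. As in \cite{CTH,CH13}, a symmetry is a flow on the wave operators. We ask only that each component depend on finitely many entries of these operators, smoothly, holomorphically or formally. We assume no uniform bound on the order, no invariance under lattice shifts, and no special dependence on the times. Theorem \ref{main} lists all such symmetries. Its consequences are that the coefficients of the two squared eigenfunction symmetries span the symmetry algebra (Corollary \ref{span}) and that the hierarchies are maximal (Corollary \ref{maximal}). Proposition \ref{gen} settles the case left open in \cite{CH13}.

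The proof uses two flat connections on the space of wave operators, analogous to the left and right invariant connections of a Lie group. A descent argument on the infinite lattice shows that the mixed second derivative of a symmetry vanishes. Its first derivative is then a derivation of $\mathrm{o}(\infty)$, $\mathrm{sp}(\infty)$ or $\mathrm{gl}(\infty)$, from which the symmetry is recovered. The counting of orders in Lemma \ref{quadrant} is a classical device of the symmetry approach \cite{Sokolov}.

Section 2 fixes the notation and defines local symmetries. Section 3 treats the squared eigenfunction symmetries as generating functions. Their completeness is proved in Section 4, and Section 5 contains conclusions and discussions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The BTL and CTL Hierarchies}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We recall the hierarchies from \cite{UT}. Matrices are indexed by $\mathbb Z\times\mathbb Z$, the $E_{ij}$ are the matrix units, and the entry $(i,j)$ has \emph{degree} $j-i$. We write $N=N_u+N_l$ for the parts of degree $\ge0$ and $<0$. Let $\Lambda=(\delta_{j-i,1})$, and write $f(s)$ for $\mathrm{diag}[f(s)]$. Let $\mathscr D$ be the algebra of pairs $(P_1,P_2)$ in which the degrees of $P_1$ are bounded above and those of $P_2$ are bounded below.

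With $J=((-1)^i\delta_{i+j,0})$ and $K=\Lambda J$, put
$$(G,\nu)=(J,0)\ \text{ for BTL},\qquad (G,\nu)=(K,1)\ \text{ for CTL},\qquad N^\dagger=G^{-1}N^TG.$$
Then $G^T=G^{-1}=(-1)^\nu G$, and $\dagger$ is a degree preserving anti-involution with
\begin{equation}\label{dagger}
\Lambda^\dagger=-\Lambda,\qquad s^\dagger=-s-\nu,\qquad E_{ij}^\dagger=\pm E_{-j-\nu,-i-\nu}.
\end{equation}
We set $\pi(N)=\frac12(N-N^\dagger)$.

The wave operators are a lower triangular matrix $S_1$ with unit diagonal and an upper triangular matrix $S_2$ with invertible diagonal, subject to $S_i^\dagger=S_i^{-1}$. The Lax operators are $L_1=S_1\Lambda S_1^{-1}$ and $L_2=S_2\Lambda^{-1}S_2^{-1}$. The times are $x_n,y_n$ with $n$ odd and positive. If $\sigma$ denotes any one of them, the hierarchy is
\begin{equation}\label{sato}
\frac{dS_i}{d\sigma}=B_\sigma S_i-S_iC_{\sigma i},\qquad i=1,2,
\end{equation}
where
$$B_{x_n}=(L_1^n)_u,\quad B_{y_n}=(L_2^n)_l,\quad (C_{x_n1},C_{x_n2})=(\Lambda^n,0),\quad (C_{y_n1},C_{y_n2})=(0,\Lambda^{-n}).$$
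For the TL hierarchy the constraint is dropped and $n$ takes all positive values. In that case we put $\nu=0$ and $\pi=\mathrm{id}$.

We fix admissible indices $a,b\ge1$ and keep only the times $t=(x_n,y_{n'})_{n\le a,\,n'\le b}$. For $a=b=1$ only the two flows which give the Toda equation are kept. The whole hierarchy is treated in Corollary \ref{span}.

Let $I_r=\{-r-\nu,\dots,r\}$ for $r\geq1$. Taking the $I_r\times I_r$ block respects products of lower triangular matrices, and also of upper triangular ones. So the blocks of the pairs $(S_1,S_2)$ form a finite dimensional Lie group $\mathcal P_r$. Fix an arbitrary pair of wave operators, together with $t=0$, as a base point. A \textbf{local function} is a germ, at the base point, of a function of $t$ and of the block in $\mathcal P_r$, for some $r$. We work in any one of three classes:
\begin{itemize}
\item holomorphic germs;
\item complex valued smooth germs, with $t$ and $S_i$ real;
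\item formal power series.
\end{itemize}
The algebra of local functions is denoted by $\F$. It contains all entries of $S_i^{\pm1}$ and $L_i^{\pm1}$. Rational expressions are covered too, since the origin of time is arbitrary and countably many denominators can be avoided by the choice of the base point.

Let $\g=\bigoplus_d\g_d$ be the Lie algebra of constant matrices $Y=\pi(Y)$ with finitely many nonzero entries, graded by degree, and let $\g_\F=\g\otimes\F$. Let $\hg$ be the space of all matrices $X=\pi(X)$ with entries in $\F$. Each $X\in\hg$ defines a derivation $\delta_X$ of $\F$ by
\begin{equation}\label{delta}
\delta_Xt=0,\qquad \delta_XS_1=-X_lS_1,\qquad \delta_XS_2=X_uS_2 .
\end{equation}
Every vector field with local components which fixes the times and respects the form of the wave operators is $\delta_X$ for exactly one $X\in\hg$.

Let $\pa_\sigma$ be the derivative with respect to the explicit time $\sigma$. The total derivatives along (\ref{sato}) are the commuting derivations
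$$D_{x_n}=\pa_{x_n}+\delta_{L_1^n},\qquad D_{y_n}=\pa_{y_n}-\delta_{L_2^n}.$$
We call $\delta_X$ a \textbf{local symmetry} if $[D_\sigma,\delta_X]=0$ for all $\sigma$. For a matrix $N$ put $\nabla_\sigma N=D_\sigma N-[B_\sigma,N]$. This operator commutes with $\pi$, and (\ref{sato}) gives
\begin{equation}\label{undress}
\nabla_\sigma(S_iA_iS_i^{-1})=S_i\big(D_\sigma A_i-[C_{\sigma i},A_i]\big)S_i^{-1},\qquad (A_1,A_2)\in\mathscr D .
\end{equation}

\begin{proposition}\label{criterion}
For $X\in\hg$ one has $[D_\sigma,\delta_X]=\delta_{\nabla_\sigma X}$. Hence $\delta_X$ is a local symmetry if and only if $\nabla_\sigma X=0$ for all $\sigma$.
\end{proposition}
\begin{proof}
From $\delta_XL_1=-[X_l,L_1]$ and $\delta_XL_2=[X_u,L_2]$ we get, for both kinds of times,
$$\delta_XB_\sigma=[B_\sigma,X_l]_u-[B_\sigma,X_u]_l .$$
Therefore
\begin{equation}\label{split}
\nabla_\sigma(X_l)=(\nabla_\sigma X)_l-\delta_XB_\sigma,\qquad \nabla_\sigma(X_u)=(\nabla_\sigma X)_u+\delta_XB_\sigma .
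\end{equation}
By (\ref{sato}) and (\ref{delta}),
\begin{align*}
[D_\sigma,\delta_X]S_1&=-\big(\nabla_\sigma(X_l)+\delta_XB_\sigma\big)S_1=-(\nabla_\sigma X)_lS_1,\\
[D_\sigma,\delta_X]S_2&=\big(\nabla_\sigma(X_u)-\delta_XB_\sigma\big)S_2=(\nabla_\sigma X)_uS_2. \qedhere
\end{align*}
\end{proof}

Finally, let $\varepsilon=s\Lambda^{-1}$ and $\varepsilon^*=-s\Lambda$. The Orlov--Schulman operators \cite{ASM} are
$$M_1=S_1\Big(\varepsilon+\sum_n nx_n\Lambda^{n-1}\Big)S_1^{-1},\qquad M_2=S_2\Big(\varepsilon^*+\sum_n ny_n\Lambda^{1-n}\Big)S_2^{-1}.$$
They satisfy $[L_i,M_i]=1$, and $\nabla_\sigma L_i=\nabla_\sigma M_i=0$ by (\ref{undress}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Squared Eigenfunction Symmetries and the Additional Symmetries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we identify all the additional symmetries of the BTL and CTL hierarchies as coefficients of squared eigenfunction symmetries. Put $\kappa_1=1-\nu$ and $\kappa_2=1+\nu$.

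\begin{lemma}\label{adjoint}
For the BTL and CTL hierarchies, $M_i^\dagger=L_i^{-\kappa_i}M_iL_i^{\kappa_i}$.
\end{lemma}
\begin{proof}
By (\ref{dagger}),
$$\varepsilon^\dagger=(s-1+\nu)\Lambda^{-1}=\Lambda^{-\kappa_1}\varepsilon\Lambda^{\kappa_1},\qquad
(\varepsilon^*)^\dagger=-(s+1+\nu)\Lambda=\Lambda^{\kappa_2}\varepsilon^*\Lambda^{-\kappa_2}.$$
The even powers of $\Lambda$ are fixed by $\dagger$. It remains to conjugate by $S_i$ and use $S_i^\dagger=S_i^{-1}$.
\end{proof}

For $m\ge0$ and $k\in\mathbb Z$ we therefore define
\begin{equation}\label{Amk}
A_{imk}=2\pi(M_i^mL_i^k)=M_i^mL_i^k-(-1)^kL_i^{k-\kappa_i}M_i^mL_i^{\kappa_i}.
\end{equation}
For the TL hierarchy we put $A_{imk}=M_i^mL_i^k$. By Proposition \ref{criterion}, the \textbf{additional symmetries}
$$\pa_{x^*_{m,k}}=\delta_{A_{1mk}},\qquad \pa_{y^*_{m,k}}=-\delta_{A_{2mk}}$$
are local symmetries.

An eigenfunction is a vector $q$ with $D_\sigma q=B_\sigma q$. For two eigenfunctions let
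$$Q(q_1,q_2)=q_1\otimes Gq_2-(-1)^\nu q_2\otimes Gq_1,\qquad (q\otimes q')_{ij}=q_iq'_j .$$
The flow $\delta_{Q(q_1,q_2)}$ is the \textbf{squared eigenfunction symmetry} of \cite{CH13}, up to a sign which can be absorbed in $q_1$. Let $\chi(\lambda)=(\lambda^i)_{i\in\mathbb Z}$ and $\xi(x,\lambda)=\sum_nx_n\lambda^n$. The wave functions
$$\psi_1(\lambda)=e^{\xi(x,\lambda)}S_1\chi(\lambda),\qquad \psi_2(\lambda)=e^{\xi(y,\lambda)}S_2\chi(\lambda^{-1})$$
are eigenfunctions, and $M_i\psi_i=\pa_\lambda\psi_i$. In the notation of \cite{CH13} they are $\Psi_1(x,y;\lambda)$ and $\Psi_2(x,y;\lambda^{-1})$.

\begin{proposition}\label{gen}
For the BTL and CTL hierarchies and $i=1,2$,
\begin{equation}\label{genf}
\lambda^{-\kappa_i}Q\big(\psi_i(\mu),\psi_i(-\lambda)\big)=\sum_{m\ge0}\frac{(\mu-\lambda)^m}{m!}\sum_{k\in\mathbb Z}\lambda^{-k-1}A_{imk}.
\end{equation}
Here each entry is a power series in $\mu-\lambda$ whose coefficients are Laurent series in $\lambda^{-1}$ over $\F$. Thus these two squared eigenfunction symmetries generate all the flows $\pa_{x^*_{m,k}}$ and $\pa_{y^*_{m,k}}$.
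\end{proposition}
\begin{proof}
Since $\chi(z^{-1})=z^\nu G\chi(-z)$, a comparison of entries gives
\begin{align*}
\sum_k\lambda^{-k-1}\Lambda^{k}&=\lambda^{-\kappa_1}\chi(\lambda)\otimes G\chi(-\lambda),\\
\sum_k\lambda^{-k-1}\Lambda^{-k}&=\lambda^{-\kappa_2}\chi(\lambda^{-1})\otimes G\chi(-\lambda^{-1}).
\end{align*}
Conjugate by $S_i$. As $(S_i^{-1})^TG=GS_i$ and $\xi$ is odd in $\lambda$, we obtain
$$\sum_k\lambda^{-k-1}L_i^k=\lambda^{-\kappa_i}\psi_i(\lambda)\otimes G\psi_i(-\lambda).$$
Multiplication from the left by $\sum_m(\mu-\lambda)^mM_i^m/m!$ replaces the first factor $\psi_i(\lambda)$ by $\psi_i(\mu)$. Now apply $2\pi$, using $(q_1\otimes Gq_2)^\dagger=(-1)^\nu q_2\otimes Gq_1$.
\end{proof}

\noindent{\bf Remark:} The BTL case of (\ref{genf}) and the CTL case with $i=1$ are due to \cite{CTH,CH13}, and the TL analogue is in \cite{CH12}. For the CTL hierarchy with $i=2$, the papers \cite{CTH,CH13} use $M_2^mL_2^k-(-1)^kL_2^kM_2^m$ in place of (\ref{Amk}). That choice rests on the identity $K\varepsilon^{*T}K^{-1}=\varepsilon^*$ in \cite[Section 4]{CTH}, whose right side should be $\varepsilon^*-2\Lambda$. The resulting flows do not preserve the CTL constraint in general. For example, $A=M_2L_2^3+L_2^3M_2$ satisfies $A+A^\dagger=4L_2^2$. The two definitions agree for $m=0$, which explains why exactly this case was reached in \cite{CH13}. The squared eigenfunction symmetry defined there needs no modification.

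%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Completeness of the Squared Eigenfunction Symmetries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we show that there are no further local symmetries. Put
$$\widehat M_1=a^{-1}M_1L_1^{1-a},\qquad \widehat M_2=b^{-1}M_2L_2^{1-b}.$$
The matrix $\widehat M_1-x_a$ is strictly lower triangular, and $\widehat M_2-y_b$ is strictly upper triangular. For germs $f,g$ of one variable at $0$, in the chosen class, define
$$f(\widehat M_1)=\sum_{m\ge0}\frac{f^{(m)}(x_a)}{m!}(\widehat M_1-x_a)^m,\qquad g(\widehat M_2)=\sum_{m\ge0}\frac{g^{(m)}(y_b)}{m!}(\widehat M_2-y_b)^m .$$
Each entry is a finite sum. Since $\nabla_\sigma(\widehat M_1-x_a)=-\pa_\sigma x_a$ is a scalar, the series for $\nabla_\sigma f(\widehat M_1)$ telescopes to zero. In the same way $\nabla_\sigma g(\widehat M_2)=0$.

\begin{theorem}\label{main}
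For the BTL, CTL and TL hierarchies and $X\in\hg$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\delta_X$ is a local symmetry.
\item[(ii)] $X=S_1A_1S_1^{-1}-S_2A_2S_2^{-1}$, where $(A_1,A_2)\in\mathscr D$ depends on $t$ only, $\pi(A_i)=A_i$, and $\pa_\sigma A_i=[C_{\sigma i},A_i]$ for all $\sigma$.
\item[(iii)] There are an integer $k_0$ and germs $f_k,g_k$ of one variable such that
$$X=\pi\Big(\sum_{k\le k_0}f_k(\widehat M_1)L_1^k-\sum_{k\le k_0}g_k(\widehat M_2)L_2^k\Big).$$
\end{enumerate}
The pair in {\rm(ii)} is unique for BTL and CTL. For TL it is unique up to a constant multiple of $(1,1)$.
\end{theorem}

The proof needs some preparation. Write $D_x,D_y$ for $D_{x_1},D_{y_1}$. We have $B_{x_1}=\Lambda+\rho$ and $B_{y_1}=v\Lambda^{-1}$, where $\rho$ and $v$ are diagonal with entries
$$\rho_s=(S_1)_{s,s-1}-(S_1)_{s+1,s},\qquad v_s=(S_2)_{ss}/(S_2)_{s-1,s-1}.$$
The $v_s$ are invertible in $\F$. The equations $\nabla_{x_1}N=\nabla_{y_1}N=0$ read
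\begin{align}
D_xN_{ij}&=N_{i+1,j}-N_{i,j-1}+(\rho_i-\rho_j)N_{ij},\label{ex}\\
D_yN_{ij}&=v_iN_{i-1,j}-v_{j+1}N_{i,j+1}.\label{ey}
\end{align}
The \emph{staircase} through $(i,j)$ is the sequence
$$\zeta_{2k}=N_{i-k,j+k},\qquad \zeta_{2k+1}=N_{i-k,j+k+1},\qquad k\in\mathbb Z .$$
If $\zeta_k=N_{pp'}$, then $\zeta_{k+2}=N_{p-1,p'+1}$, and $\zeta_{k+1}$ is one of $N_{p-1,p'}$ and $N_{p,p'+1}$. Eliminate the other one between (\ref{ex}) at $(p-1,p'+1)$ and (\ref{ey}) at $(p,p')$. The result is
\begin{equation}\label{stair}
D_x\zeta_{k+2}=\beta_kD_y\zeta_k+\beta_k'\zeta_{k+1}+\beta_k''\zeta_{k+2}.
\end{equation}
The coefficients are polynomials in the $\rho_s$ and $v_s^{\pm1}$, and $\beta_k$ is $-1/v_p$ or $-1/v_{p'+1}$, hence invertible.

A linear or bilinear form on matrices has \emph{finite support} if it involves only finitely many entries of its arguments. We extend forms on $\g$ to all finite matrices by composing with $\pi$. This preserves degrees and finiteness of support, and it commutes with $\nabla_\sigma$ and $\ad\Lambda$. Let $\phi$ be a linear map from the finite matrices of degree $d$ to an $\F$-module, and put $\phi_n=\phi(E_{n,n+d})$. Then
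\begin{equation}\label{widen}
\begin{aligned}
\phi([\Lambda,E_{n,n+d-1}])&=\phi_{n-1}-\phi_n,\\
\phi([v\Lambda^{-1},E_{n,n+d+1}])&=v_{n+1}\phi_{n+1}-v_{n+d+1}\phi_n .
\end{aligned}
\end{equation}
So if $\phi$ is nonzero and has finite support, then $\phi\circ\ad\Lambda$ and $\phi\circ\ad(v\Lambda^{-1})$ are nonzero. Moreover, the smallest interval of indices $n$ containing the support grows by exactly one. This is where the lattice has to be infinite.

For $f\in\F$, let $o_-(f)$ be the least $r\ge0$ such that $\delta_Yf=0$ for all $Y\in\g_d$ with $d<-r$. Define $o_+(f)$ in the same way with $d>r$. Both are finite, because $f$ is local. Neither is increased by forming sums and products.

\begin{lemma}\label{quadrant}
Let $\delta_X$ be a local symmetry and fix $(i,j)$. Then $o_-(X_{i'j'})$ is bounded on the quadrant $i'\le i$, $j'\ge j$, and $o_+(X_{i'j'})$ is bounded on the quadrant $i'\ge i$, $j'\le j$.
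\end{lemma}
\begin{proof}
For $Y\in\g$, Proposition \ref{criterion} gives $\delta_YD_\sigma f=D_\sigma\delta_Yf+\delta_{[B_\sigma,Y]}f$. Hence
$$o_-(D_yf)\le o_-(f),\qquad o_+(D_xf)\le o_+(f).$$
If $o_-(f)=r\ge1$ and $Y\in\g_{-r-1}$, then $\delta_YD_xf=\delta_{[\Lambda,Y]}f$. By (\ref{widen}) this is nonzero for some $Y$, so $o_-(D_xf)>o_-(f)$. Likewise $o_+(D_yf)>o_+(f)$ if $o_+(f)\ge1$. Note also that $o_\pm(\rho_s)\le1$ and $o_\pm(v_s^{\pm1})\le1$.

Let $\zeta_k$ be the staircase of $X$ through $(i,j)$, and choose $r\ge1$ which bounds $o_\pm(\zeta_0)$ and $o_\pm(\zeta_1)$. Suppose that $o_-(\zeta_k),o_-(\zeta_{k+1})\le r<o_-(\zeta_{k+2})$. Then the left side of (\ref{stair}) has a larger $o_-$ than the right side, which is impossible. So $o_-(\zeta_k)\le r$ for all $k\ge0$. Solving (\ref{stair}) for $D_y\zeta_k$ gives in the same way $o_+(\zeta_k)\le r$ for all $k\le0$.

Each diagonal of the first quadrant contains some $\zeta_k$ with $k\ge0$. Two neighbours $X_{p-1,p'}$ and $X_{p,p'+1}$ on such a diagonal are related by (\ref{ey}) to $D_yX_{pp'}$, and $(p,p')$ lies on the preceding diagonal of the quadrant. By induction on the diagonals, $o_-\le r$ on the whole quadrant. For the second quadrant use the $\zeta_k$ with $k\le0$ and equation (\ref{ex}).
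\end{proof}

The next lemma is the main step.

\begin{lemma}\label{vanish}
Let $\Phi:\g_\F\times\g_\F\to\hg$ be $\F$-bilinear and satisfy
\begin{equation}\label{flat}
\nabla_\sigma\big(\Phi(Y,Z)\big)=\Phi(\nabla_\sigma Y,Z)+\Phi(Y,\nabla_\sigma Z),\qquad \sigma=x_1,y_1 .
\end{equation}
Suppose that, for every $(i,j)$, the restriction of the entry $\Phi_{ij}$ to $\g_d\times\g_e$
\begin{enumerate}
\item[(a)] has finite support for all $d,e$, and
\item[(b)] vanishes when $e-d$ exceeds a constant depending on $(i,j)$.
\end{enumerate}
Then $\Phi=0$.
\end{lemma}
\begin{proof}
Extend $\Phi$ to all finite matrices by $\pi$. For an $\F$-valued bilinear form $\phi$ and constant $Y,Z$, define
$$(D_\sigma\phi)(Y,Z)=D_\sigma\big(\phi(Y,Z)\big)+\phi([B_\sigma,Y],Z)+\phi(Y,[B_\sigma,Z]).$$
Then (\ref{flat}) says that the forms $\Phi_{ij}$ satisfy (\ref{ex}) and (\ref{ey}). So every staircase of $\Phi$ satisfies (\ref{stair}).

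Let $\phi^{d,e}$ be the restriction of $\phi$ to arguments of degrees $d$ and $e$. For a form with properties (a) and (b), let the \emph{height} $h(\phi)$ be the largest $e-d$ with $\phi^{d,e}\ne0$, and put $h(0)=-\infty$. If $h(\phi)\le h$, then $D_x\phi$ and $D_y\phi$ have height at most $h+1$. Their components with $e-d=h+1$ are
\begin{equation}\label{top}
\begin{aligned}
(D_x\phi)^{d,e}(Y,Z)&=\phi^{d+1,e}([\Lambda,Y],Z),\\
(D_y\phi)^{d,e}(Y,Z)&=\phi^{d,e-1}(Y,[v\Lambda^{-1},Z]).
\end{aligned}
\end{equation}
By (a) and (\ref{widen}) it follows that $h(D_y\phi)=h(\phi)+1$.

Suppose that $\Phi_{ij}\ne0$. Let $\zeta_k$ be the staircase through $(i,j)$, and let $h$ be the larger of $h(\zeta_0)$ and $h(\zeta_1)$. It is finite. Solving (\ref{stair}) for $D_y\zeta_k$, we find by downward induction that $h(\zeta_k)\le h$ for all $k\le1$. Now take the components of height $h+1$ in (\ref{stair}). By (\ref{top}), for $k\le-1$ and $e-d=h$,
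\begin{equation}\label{descent}
\zeta_{k+2}^{d,e}([\Lambda,Y],Z)=\beta_k\,\zeta_k^{d-1,e-1}(Y,[v\Lambda^{-1},Z]),
\end{equation}
where $Y$ has degree $d-1$ and $Z$ has degree $e$.

Define the \emph{width} of a nonzero component $\phi^{d,e}$ as the difference between the largest and the smallest $n$ with $\phi^{d,e}(\,\cdot\,,E_{n,n+e})\ne0$. It is a nonnegative integer by (a). Assume that $\zeta_{k+2}^{d,e}\ne0$. By (\ref{widen}), the left side of (\ref{descent}) is nonzero and has the same width as $\zeta_{k+2}^{d,e}$. Hence $\zeta_k^{d-1,e-1}\ne0$, and by (\ref{widen}) again its width is smaller by one.

One of $\zeta_0,\zeta_1$ has a nonzero component with $e-d=h$. Starting from it, we obtain an infinite strictly decreasing sequence of nonnegative integers. This is a contradiction.
\end{proof}

\begin{lemma}\label{rows}
Let a matrix $N$ over $\F$ satisfy {\rm(\ref{ex})} and {\rm(\ref{ey})} for all $i\ne j$. If $N_{1j}=0$ for $j\gg0$, then the degrees of $N$ are bounded above. If $N_{1j}=0$ for $j\ll0$, they are bounded below.
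\end{lemma}
\begin{proof}
Let $N_{1j}=0$ for $j\ge p$, where $p>1$. By (\ref{ey}), $N$ vanishes on the quadrant $i\le1$, $j\ge p$. By (\ref{ex}), $N_{i+1,j}=N_{i,j-1}$ whenever $N_{ij}=0$ and $i\ne j$. So the vanishing of the half row $\{(1,j):j\ge p\}$ passes to its translates by $(n,n)$, $n\geq0$. The vanishing of the half column $\{(i,p):i\le1\}$ passes to its translates by $(-n,-n)$. Together with the quadrant, these sets contain all positions of degree at least $p-1$.

For the second claim, let $N_{1j}=0$ for $j\le p$, where $p<1$. Now (\ref{ex}) gives the quadrant $i\ge1$, $j\le p$, and (\ref{ey}) gives the translates.
\end{proof}

We now introduce the two connections. For $Y\in\g_\F$ and any matrix $N$ over $\F$, put
$$\delta^{(1)}_YN=\delta_YN+[Y_l,N],\qquad \delta^{(2)}_YN=\delta_YN-[Y_u,N].$$
They are $\F$-linear in $Y$, preserve $\g_\F$ and $\hg$, and satisfy
\begin{equation}\label{conn}
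\delta_Y^{(1)}-\delta_Y^{(2)}=\ad Y,\qquad \delta^{(i)}_Y(S_iA_iS_i^{-1})=S_i(\delta_YA_i)S_i^{-1}
\end{equation}
for $(A_1,A_2)\in\mathscr D$. Proposition \ref{criterion} gives $[\nabla_\sigma,\delta_Y]=\delta_{\nabla_\sigma Y}+\ad(\delta_YB_\sigma)$ on matrices. Together with (\ref{split}), this yields
\begin{equation}\label{invariant}
[\nabla_\sigma,\delta^{(i)}_Y]=\delta^{(i)}_{\nabla_\sigma Y},\qquad i=1,2 .
\end{equation}
For constant $Y,Z\in\g$ put $Y*Z=[Y_l,Z_l]-[Y_u,Z_u]$. From (\ref{delta}) we get $[\delta_Y,\delta_Z]=\delta_{Y*Z}$, and hence
\begin{equation}\label{curv}
[\delta_Y^{(1)},\delta_Z^{(1)}]=\delta^{(1)}_{Y*Z}.
\end{equation}

\begin{proposition}\label{hessian}
Let $\delta_X$ be a local symmetry, and put $H(Z)=\delta_Z^{(1)}X$ for $Z\in\g_\F$. Then
$$\Phi(Y,Z):=\delta_Y^{(2)}\big(H(Z)\big)-H\big(\delta^{(2)}_YZ\big)$$
vanishes identically, and there is $P_2\in\hg$ with $H(Z)=[P_2,Z]$ for all $Z\in\g_\F$.
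\end{proposition}
\begin{proof}
We check the hypotheses of Lemma \ref{vanish}. The map $H$ is $\F$-linear, and the Leibniz rule shows that $\Phi$ is $\F$-bilinear. Since $\nabla_\sigma X=0$, formula (\ref{invariant}) gives
\begin{equation}\label{Hflat}
\nabla_\sigma\big(H(Z)\big)=H(\nabla_\sigma Z).
\end{equation}
A second use of (\ref{invariant}) gives (\ref{flat}).

For $Y\in\g_d$ and $Z\in\g_e$ we have
\begin{equation}\label{Phi}
\Phi(Y,Z)=\delta_Y\delta_ZX+[Z_l,\delta_YX]-[Y_u,H(Z)]+H([Y_u,Z]).
\end{equation}
For a matrix $N$, the entry $[Z,N]_{ij}$ involves only two entries of $Z$, and only the entries $N_{i+e,j}$ and $N_{i,j-e}$ of $N$. Since all entries of $X$ are local, (a) follows.

For (b), fix $(i,j)$. The functions $X_{ij}$ and $\delta_ZX_{ij}$ depend on the same block $\mathcal P_r$. So $\delta_Y\delta_ZX_{ij}=0$ as soon as $|d|$ or $|e|$ is large. Let $e-d$ be large. There are three cases.
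\begin{itemize}
\item If $d<0\le e$, then $\Phi=\delta_Y\delta_ZX$, and its entry $(i,j)$ vanishes.
\item If $d,e<0$, then $-d$ is large and $\Phi=\delta_Y\delta_ZX+[Z,\delta_YX]$. The commutator involves $\delta_YX_{i+e,j}$ and $\delta_YX_{i,j-e}$. These vanish by the first part of Lemma \ref{quadrant}.
\item If $d,e\ge0$, then $e$ is large and $\Phi=\delta_Y\delta_ZX-[Y,\delta_ZX]+\delta_{[Y,Z]}X$. The commutator involves $\delta_ZX_{i+d,j}$ and $\delta_ZX_{i,j-d}$. These vanish by the second part of Lemma \ref{quadrant}. The last term vanishes because $[Y,Z]$ has degree $d+e\ge e$.
\end{itemize}
Thus (b) holds, and $\Phi=0$.

For constant $Y,Z$, the first formula of (\ref{conn}) gives
$$\Phi(Y,Z)=\delta_Y^{(1)}\delta_Z^{(1)}X-[Y,H(Z)]+H([Y_u,Z]).$$
Subtract the same expression with $Y$ and $Z$ exchanged. By (\ref{curv}) and the identity $Y*Z+[Y_u,Z]+[Y,Z_u]=[Y,Z]$, we obtain
\begin{equation}\label{cocycle}
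H([Y,Z])=[H(Y),Z]+[Y,H(Z)].
\end{equation}

It remains to see that this derivation is inner; the argument is standard, compare \cite{Neeb}. The elements of $\g$ supported in $I_r\times I_r$ form a Lie algebra. Its derived algebra $\mathfrak s_r$ is $\mathrm o(2r+1)$, $\mathrm{sp}(2r+2)$ or $\mathrm{sl}(2r+1)$. By (\ref{cocycle}), the $I_r\times I_r$ block of $H|_{\mathfrak s_r}$ is a $1$-cocycle with values in a direct sum of finite dimensional modules. Whitehead's first lemma \cite[Chapter III]{Jacobson} states that every $1$-cocycle of a semisimple Lie algebra with values in a finite dimensional module is a coboundary. So this block is $[P^{(r)},\,\cdot\,]$ for some block $P^{(r)}=\pi(P^{(r)})$ over $\F$.

By Schur's lemma $P^{(r)}$ is unique, provided that we require $P^{(r)}_{00}=0$ in the TL case. Hence the $P^{(r)}$ are the blocks of one matrix $P_2\in\hg$, and $H(Z)=[P_2,Z]$ on $\bigcup_r\mathfrak s_r$. This union is $\g$ for BTL and CTL. For TL, take $Z=E_{00}-E_{nn}$. Any given entry of $H(E_{nn})$ and of $[P_2,E_{nn}]$ vanishes for large $n$, so the formula holds for $E_{00}$ as well. By $\F$-linearity it holds on $\g_\F$.
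\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (iii)$\Rightarrow$(i) follows from Proposition \ref{criterion}, since $\nabla_\sigma$ annihilates $L_i$, $f_k(\widehat M_1)$ and $g_k(\widehat M_2)$ and commutes with $\pi$.

(i)$\Rightarrow$(ii). Take $P_2$ from Proposition \ref{hessian} and put $P_1=X+P_2$. The identity $H(Y)=[P_2,Y]$ becomes
\begin{equation}\label{first}
\delta_YX=[P_1,Y_l]+[P_2,Y_u].
\end{equation}
The equations $\Phi=0$ and (\ref{Hflat}) say that $\delta_Y^{(2)}P_2$ and $\nabla_\sigma P_2$ commute with $\g$. So they are scalar matrices, and
\begin{equation}\label{scalars}
\delta_Y^{(1)}P_1=\delta^{(2)}_YP_2=\omega(Y)\cdot1,\qquad \nabla_\sigma P_1=\nabla_\sigma P_2=\omega_\sigma\cdot1,
\end{equation}
with $\omega(Y),\omega_\sigma\in\F$. The first equality holds because $\delta_Y^{(1)}P_1=H(Y)+\delta_Y^{(2)}P_2+[Y,P_2]$. In particular, $P_1$ and $P_2$ satisfy (\ref{ex}) and (\ref{ey}) for $i\ne j$.

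In (\ref{first}) take $Y=E_{j1}-E_{j1}^\dagger$, or $Y=E_{j1}$ for TL, and look at the entry $(1,1)$. For large $|j|$ the left side vanishes, since $X_{11}$ is local. The right side is $(P_1)_{1j}$ for $j\gg0$ and $(P_2)_{1j}$ for $j\ll0$. So $(P_1,P_2)\in\mathscr D$ by Lemma \ref{rows}, and $A_i=S_i^{-1}P_iS_i$ is well defined. By (\ref{conn}), (\ref{undress}) and (\ref{scalars}),
$$\delta_YA_i=\omega(Y)\cdot1,\qquad D_\sigma A_i-[C_{\sigma i},A_i]=\omega_\sigma\cdot1 .$$

For BTL and CTL the scalars are zero, since $\hg$ contains no nonzero scalar matrix. The vector fields $\delta_Y$ span the tangent spaces of every $\mathcal P_r$. So the $A_i$ depend on $t$ only, and (ii) follows.

For TL we may add the same scalar function to $P_1$ and $P_2$. First choose it so that $(A_2)_{00}=0$. Then $\omega(Y)=0$, and the $A_i$ and $\omega_\sigma$ depend on $t$ only. The operators $\pa_\sigma-\ad C_{\sigma i}$ commute, so the form $\sum_\sigma\omega_\sigma\,d\sigma$ is closed. Subtracting a primitive of it from $A_1$ and $A_2$ gives (ii).

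\emph{Uniqueness.} Any $X$ of the form (ii) satisfies (\ref{first}) with $P_i=S_iA_iS_i^{-1}$. If $X=0$, then $P_1=P_2$ commutes with $\g$ and is a scalar. So $A_1=A_2$ is a scalar, and it is constant by the equations in (ii). For BTL and CTL it is zero.

(ii)$\Rightarrow$(iii). We solve the equations for $A_1$ without using the condition $\pi(A_1)=A_1$. Write $A_1=\sum_{d\le k_0}\varphi_d(s)\Lambda^d$, where the $\varphi_d$ also depend on $t$, and put $\varphi_d=0$ for $d>k_0$. The equations are $\pa_{y_n}\varphi_d=0$ and
\begin{equation}\label{diag}
\pa_{x_n}\varphi_d(s)=\varphi_{d-n}(s+n)-\varphi_{d-n}(s).
\end{equation}
The case $n=1$ shows that $\varphi_{k_0}$ is independent of $s$ and, by downward induction, that every $\varphi_d$ is a polynomial in $s$.

Let $x_n$ be one of the times, with $n<a$. Equation (\ref{diag}) for $x_a$ and $d=k_0-n+a$ shows that the polynomial $\varphi_{k_0-n}$ has period $a$. So it is independent of $s$, and (\ref{diag}) gives $\pa_{x_n}\varphi_{k_0}=0$. Therefore $\varphi_{k_0}=f_{k_0}(x_a)$ for a germ $f_{k_0}$ of one variable.

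The matrix $S_1^{-1}f_{k_0}(\widehat M_1)L_1^{k_0}S_1$ depends on $t$ only, solves the same equations and has the same top diagonal. Subtract it from $A_1$ and repeat. Each entry changes only finitely often, so $S_1A_1S_1^{-1}=\sum_{k\le k_0}f_k(\widehat M_1)L_1^k$. The same argument applies to $A_2$, with $\Lambda^{-1}$, $y_n$ and $b$ in place of $\Lambda$, $x_n$ and $a$. Since $X=\pi(X)$, we obtain (iii).
\end{proof}

We now express the theorem through the coefficients of (\ref{genf}). The statement is made in the formal class. In the other two classes it describes the Taylor series of a symmetry.

\begin{corollary}\label{span}
The formal local symmetries of the BTL, CTL and TL hierarchies are exactly the series
\begin{equation}\label{series}
\sum_{m,k}c_{mk}\,\pa_{x^*_{m,k}}+\sum_{m,k}c'_{mk}\,\pa_{y^*_{m,k}}
\end{equation}
with constant coefficients, such that $k+(a-1)m$ is bounded above on the support of $c$ and $k+(b-1)m$ is bounded above on the support of $c'$.

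Suppose next that all the times are kept, and call a vector field local if it becomes so whenever all but finitely many times are set to zero. Then the local symmetries are exactly the series {\rm(\ref{series})} such that, for every $n\geq0$, the quantity $k+nm$ is bounded above on both supports.
\end{corollary}
\begin{proof}
The matrix $S_1^{-1}M_1S_1$ is $ax_a\Lambda^{a-1}$ plus terms of lower degree. Put $w=k+(a-1)m$. Then $S_1^{-1}M_1^mL_1^kS_1$ has top term $(ax_a)^m\Lambda^w$, and its entries of degree $d$ are divisible by $x_a^{m-w+d}$ when this exponent is positive. Thus a series with $w$ bounded above converges entrywise in $\mathbb C[[t]]$. The same holds for $M_2,L_2$. So every series (\ref{series}) is a local symmetry, by Proposition \ref{criterion}.

Conversely, in the proof of (ii)$\Rightarrow$(iii) write $f_{k_0}(x_a)=\sum_m\gamma_mx_a^m$. At that step we may subtract
$$S_1^{-1}\Big(\sum_m\gamma_ma^{-m}M_1^mL_1^{k_0-(a-1)m}\Big)S_1$$
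instead. This expands $S_1A_1S_1^{-1}$ in the monomials $M_1^mL_1^k$, with $w\le k_0$. Treating $A_2$ in the same way and applying $\pi$ gives (\ref{series}).

For the last claim, apply this for all $a,b$. Setting the higher times to zero and using the uniqueness for $a=b=1$, we see that the pair $(A_1,A_2)|_{t=0}$ can be taken independent of $a,b$. It determines the coefficients of the two expansions. Indeed,
$$\varepsilon^m\Lambda^k=s(s-1)\cdots(s-m+1)\Lambda^{k-m},$$
these polynomials in $s$ are linearly independent, and only finitely many of them occur on each diagonal. The same is true for $(\varepsilon^*)^m\Lambda^{-k}$. So one series serves for all $a,b$.
\end{proof}

The usual commutation relation \cite{ASM,CTH} says that the bracket of two symmetries of the form (ii) corresponds to minus the commutator of the two pairs. So the symmetry algebra is the completion, described in Corollary \ref{span}, of $w_\infty^B\times w^B_\infty$ for BTL and of $w_\infty^C\times w_\infty^C$ for CTL. For TL it is the completion of $w_\infty\times w_\infty$, modulo the constant $(1,1)$.

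\begin{corollary}\label{maximal}
Let $X\in\hg$ have no explicit dependence on the times, and let $\delta_X$ commute with $D_{x_1}$ and $D_{y_1}$. Then $\delta_X$ is a finite linear combination of flows of the hierarchy, plus a flow
$$S_1\mapsto S_1f(\Lambda^{-1}),\qquad S_2\mapsto S_2\,g(\Lambda)$$
with constant power series $f,g$, which leaves the Lax operators fixed.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $a=b=1$. Then
$$0=\pa_{x_1}X=S_1[\Lambda,A_1]S_1^{-1},\qquad 0=\pa_{y_1}X=-S_2[\Lambda^{-1},A_2]S_2^{-1}.$$
So the $A_i$ are constant and commute with $\Lambda$. Hence $X=\sum_{k\le k_0}(c_kL_1^k-c_k'L_2^k)$, where only odd $k$ occur for BTL and CTL. The terms with $k>0$ give flows of the hierarchy. By (\ref{delta}), the others multiply $S_1$ and $S_2$ from the right by constant series.
\end{proof}

\noindent{\bf Remark:} Both $D_{x_1}$ and $D_{y_1}$ are needed. By (\ref{undress}), $X=S_2YS_2^{-1}$ gives a flow commuting with all the $D_{x_n}$, for every $Y\in\g$.

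Locality is needed as well, and without it the general squared eigenfunction symmetries take over. Along a BTL or CTL solution with entries in $\mathbb C[[t]]$, the computation of Proposition \ref{criterion} shows that the linearized equations are $dX/d\sigma=[B_\sigma,X]$. Let $\Theta$ solve the compatible system $d\Theta/d\sigma=B_\sigma\Theta$ with $\Theta(0)=1$. Each Taylor coefficient of $\Theta$ has finitely many nonzero diagonals, $\Theta^\dagger=\Theta^{-1}$, and the columns $q_j$ of $\Theta$ are eigenfunctions. The general solution is therefore
$$X=\Theta X(0)\Theta^{-1}=\tfrac12\sum_{j,k}c_{jk}\,Q(q_j,q_k),$$
where $c=X(0)G$ is an arbitrary skew-symmetric (BTL) or symmetric (CTL) matrix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Discussions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The local symmetries of the BTL, CTL and TL hierarchies have been classified in Theorem \ref{main}. They are spanned, in the sense of Corollary \ref{span}, by the coefficients of the two squared eigenfunction symmetries built from the wave functions. With the generators (\ref{Amk}), the generating formula (\ref{genf}) has the same form for both families of the BTL and CTL hierarchies. By Corollary \ref{maximal}, no autonomous local flow can be added to any of the three hierarchies, apart from those which fix the Lax operators.

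The classification concerns flows on the wave operators. We have not treated flows which are defined only on the Lax operators and have no local lift to the wave operators. It would be interesting to know whether such flows exist, and whether Lemma \ref{vanish} has an analogue for the KP hierarchy or for the B-Toda hierarchy of \cite{KZ}.

\begin{thebibliography}{99}
\bibitem{toda} M. Toda, Vibration of a chain with nonlinear interaction, J. Phys. Soc. Jpn. 22 (1967), 431--436.

\bibitem{UT} K. Ueno and K. Takasaki, Toda lattice hierarchy, Adv. Stud. Pure Math. 4 (1984), 1--95.

\bibitem{Tak18} K. Takasaki, Toda hierarchies and their applications, arXiv:1801.09924.

\bibitem{KZ} I. Krichever and A. Zabrodin, Toda lattice with constraint of type B, arXiv:2210.12534.

\bibitem{OS} A. Yu. Orlov and E. I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. 12 (1986), 171--179.

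\bibitem{ASM} M. Adler, T. Shiota and P. van Moerbeke, A Lax representation for the vertex operator and the central extension, Comm. Math. Phys. 171 (1995), 547--588.

\bibitem{Tak96} K. Takasaki, Toda lattice hierarchy and generalized string equations, Comm. Math. Phys. 181 (1996), 131--156.

\bibitem{CTH} J. P. Cheng, K. L. Tian and J. S. He, The additional symmetries for the BTL and CTL hierarchies, arXiv:1105.3771.

\bibitem{Oevel} W. Oevel, Darboux theorems and Wronskian formulas for integrable systems I: constrained KP flows, Physica A 195 (1993), 533--576.

\bibitem{ANP} H. Aratyn, E. Nissimov and S. Pacheva, Method of squared eigenfunction potentials in integrable hierarchies of KP type, arXiv:solv-int/9701017.

\bibitem{BKP} J. P. Cheng, J. S. He and S. Hu, The ``ghost'' symmetry of the BKP hierarchy, arXiv:1003.5987.

\bibitem{CKP} J. P. Cheng and J. S. He, The ``ghost'' symmetry in the CKP hierarchy, arXiv:1402.6856.

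\bibitem{CH12} J. P. Cheng and J. S. He, On the squared eigenfunction symmetry of the Toda lattice hierarchy, arXiv:1211.2534.

\bibitem{GWZC} W. C. Guan, S. Wang, B. L. Zhang and J. P. Cheng, The transformations of the mToda hierarchy in tau functions, arXiv:2608.24185.

\bibitem{CH13} J. P. Cheng and J. S. He, Squared eigenfunction symmetries for the BTL and CTL hierarchies, arXiv:1302.3070.

\bibitem{OW} A. Yu. Orlov and P. Winternitz, $P_\infty$ algebra of KP, free fermions and 2-cocycle in the Lie algebra of pseudodifferential operators, arXiv:solv-int/9701008.

\bibitem{Shabat} A. B. Shabat, Higher symmetries of two-dimensional lattices, Phys. Lett. A 200 (1995), 121--133.

\bibitem{LWM} S. Lafortune, P. Winternitz and L. Martina, Point symmetries of generalized Toda field theories, arXiv:nlin/0004022.

\bibitem{KL} A. V. Kiselev and J. W. van de Leur, Symmetry algebras of Lagrangian Liouville-type systems, arXiv:0902.3624.

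\bibitem{Sokolov} V. V. Sokolov, Symmetry approach to integrability and non-associative algebraic structures, arXiv:1711.10624.

\bibitem{Neeb} K.-H. Neeb, Derivations of locally simple Lie algebras, J. Lie Theory 15 (2005), 589--594.

\bibitem{Jacobson} N. Jacobson, \emph{Lie Algebras}, Interscience, New York, 1962.
\end{thebibliography}
\end{document}
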